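\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[english]{babel}
\usepackage{indentfirst}
\usepackage[margin=1in]{geometry}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\cl}{cl}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{The sharp threshold for the stability of the Frankl--F\"uredi theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

How many $r$-element subsets of $[n]=\{1,\ldots,n\}$ can be chosen so that no two of them have exactly $s$ common elements? In other words, what is the independence number of the \textit{distance graph} $G(n,r,s)$, whose vertex set is the family $[n]^{(r)}$ of all $r$-subsets of $[n]$ and whose edges are the pairs $A,A'$ with $|A\cap A'|=s$? For $s=0$ this is Kneser's graph, and the answer is the Erd\H{o}s--Ko--Rado theorem \cite{EKR}. For an $(s+1)$-set $T$, the \textit{star} $\cS_T=\{A\in[n]^{(r)}:T\subset A\}$ is always independent. Frankl and F\"uredi \cite{FF} proved that stars are optimal if $r\ge 2s+2$ and $n$ is large:
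$$\alpha(G(n,r,s))=\binom{n-s-1}{r-s-1}.$$

Let $G_p(n,r,s)$ be the random subgraph in which every edge is \textit{retained} independently with probability $p$. The independence number is called \textit{stable} if $\alpha(G_p(n,r,s))=\alpha(G(n,r,s))$ with high probability (w.h.p.). For Kneser's graph, Bollob\'as, Narayanan, and Raigorodskii \cite{BNR} found the sharp threshold for stability when $r=o(n^{1/3})$. The range was widened in \cite{BBN,DT,DK} and completed by Balogh, Krueger, and Luo \cite{BKL}; see also \cite{Yang} for hitting times. In that case stability fails for the simplest reason: some vertex keeps none of its edges to some star.

For $s\ge1$ less is known. If $r\le 2s+1$ are fixed, there is no stability even for $p=1/2$ (see \cite{BGPR}). The first result on exact stability in the opposite range is due to Pyaderkin \cite{Pya}.

\begin{theorem}
\label{old1}
For fixed $r\ge5$, w.h.p. $\alpha(G_{1/2}(n,r,1))=\alpha(G(n,r,1))$.
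\end{theorem}

The statement in \cite{Pya} includes $r=4$. As reported in \cite{KR}, one of its lemmas contained an error, which was later repaired for $r\ge5$. Pyaderkin \cite{Pya2} also showed that for $r\ge 2s+2$ the \textit{order of magnitude} of the independence number is preserved down to $p$ of order $\ln n/n^{r-2s-1}$. The strongest result on exact stability was obtained recently by Koshelev and Raigorodskii \cite{KR}.

\begin{theorem}
\label{old2}
Fix $s\ge1$, $r\ge 2s+3$ and $\varepsilon>0$, and put
$$p_0=\frac{\ln\left(\binom n{s+1}\binom{n-s-1}{r}\right)}{\binom rs\binom{n-r-s-1}{r-2s-1}}.$$
The independence number of $G(n,r,s)$ is stable if $p/p_0\to\infty$, and w.h.p. it increases if $p\le(1-\varepsilon)p_0$.
\end{theorem}

Here $p_0$ is the point at which the last vertex with no edges to a star disappears. Koshelev and Raigorodskii suggested that $p_0$ is the sharp threshold, and they left the case $r=2s+2$ open. We find the sharp threshold in the whole Frankl--F\"uredi range. It is not always $p_0$.

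Throughout the paper $s\ge1$ and $r\ge 2s+2$ are fixed, $G=G(n,r,s)$, $G_p=G_p(n,r,s)$, and
$$k=r-s-1,\qquad M=\binom{n-s-1}{k},\qquad D=\binom n{k-s},\qquad R=\binom rs,\qquad L=\binom ks.$$

\begin{theorem}
\label{main}
Fix $\varepsilon>0$ and put
$$p_c=\max\left\{\frac{r+s+1}{\binom rs},\ \frac{2}{\binom{r-s-1}{s}}\right\}\frac{\ln n}{\binom{n}{r-2s-1}}.$$
If $p\ge(1+\varepsilon)p_c$, then w.h.p. $\alpha(G_p)=M$, and the stars are the only independent sets of this size. If $p\le(1-\varepsilon)p_c$, then w.h.p. $\alpha(G_p)>M$.
\end{theorem}

The first term in the maximum corresponds to $p_0$. Thus the prediction of \cite{KR} is true exactly when $(r+s+1)L\ge 2R$. This covers $s=1$ and all $r\ge4$. Since $(r+s+1)L/R$ increases with $r$, for each $s$ the exceptions form an interval starting at $2s+2$. They are $r=6$ for $s=2$, and $r=8,9$ for $s=3$. For large $s$ the interval extends to $(1+o(1))s^2/(2\ln s)$, because $\ln(R/L)\sim s^2/r$ when $s\to\infty$ and $r/s\to\infty$.

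The second term comes from independent sets that are far from every star. Take almost $n$ disjoint $(s+1)$-sets and add one of them to each $k$-subset of the remaining elements. There are $n^{(1+o(1))M}$ ways to do this, and each resulting family spans about $MLD/2$ edges. So such a family can survive as an independent set when $pLD/2<\ln n$.

We can say more in both regimes. Call a pair $(T,A)$ with $|T|=s+1$ and $A\notin\cS_T$ \textit{isolated} if $A$ has no neighbours in $\cS_T$ in the random graph.

\begin{theorem}
\label{window}
Suppose that $(r+s+1)L>2R$. For every fixed real $\xi$,
$$\mathbb P[\alpha(G_p)=M]\to e^{-e^{-\xi}}\qquad\text{if}\quad p=p_\xi:=\frac{\ln\left(\binom n{s+1}\binom nr\right)+\xi}{RD}.$$
Moreover, if the edges of $G$ are added one by one in random order, then w.h.p. the independence number drops to $M$ at the very step at which the last isolated pair disappears.
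\end{theorem}

\begin{theorem}
\label{value}
Suppose that $rL\le 2R$. If $p=\lambda\ln n/D$ with fixed $\lambda>0$, then w.h.p.
$$\alpha(G_p)=(1+o(1))\max\left\{1,\frac{2}{\lambda L}\right\}M.$$
\end{theorem}

Theorem \ref{value} applies whenever Theorem \ref{window} does not, and both apply to $G(n,4,1)$. We do not determine the width of the critical window when $(r+s+1)L\le 2R$, and we do not treat growing $r$ and $s$.

The proofs rest on a counting version of a lemma of Frankl and F\"uredi. It also has a deterministic consequence. Write $e(\cF)$ for the number of edges of $G$ inside a family $\cF$.

\begin{theorem}
\label{supersat}
If $|\cF|/n^{k}\to\infty$, then $e(\cF)\ge(1-o(1))\dfrac{L^2|\cF|^2}{2\binom ns}$.
\end{theorem}

Kupavskii and Shubin \cite[Theorem 4]{KS} proved this bound without the factor $L^2$. For $|\cF|=o(n^{k+1})$ our bound is asymptotically tight, since it matches an upper bound of Shubin (see \cite[Claim 3]{KS}).

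As in \cite{KS,KR} and in the work on Kneser's graph, we first show that a large independent set is close to a star and then study the vertices outside that star. A bound on the number of edges in terms of the size of the family alone would not give the right constant. We therefore assign to each vertex a weight that measures the cost of specifying it in a union bound, and we compare this weight with the number of edges the vertex creates.

Section 2 contains the proofs of Theorems \ref{main}--\ref{supersat}. The lemmas stated there are proved in Section 3.

\section{Proofs of Theorems \ref{main}, \ref{window}, \ref{value}, \ref{supersat}}

We always assume that $n$ is large. Note that $k\ge s+1$, $D\ge n$, and $D\binom ns=(1+o(1))LM$. Put
$$\lambda_*=\max\left\{\frac2L,\ \frac rR\right\}.$$
In all statements involving $\lambda$, it is a positive constant and $p=\lambda\ln n/D$.

\subsection{Proofs of Theorems \ref{main}, \ref{window} and \ref{value}}

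The upper bounds come from two propositions, proved in Subsections 2.3 and 2.4.

\begin{proposition}
\label{global}
Fix $\varepsilon\in(0,1)$.
\begin{enumerate}[(a)]
\item If $\lambda>\lambda_*$, then w.h.p. every independent set of size $M$ in $G_p$ has at least $(1-\varepsilon)M$ members in one star.
\item If $\lambda\le\lambda_*$, then w.h.p. $\alpha(G_p)\le(1+\varepsilon)M\lambda_*/\lambda$.
\end{enumerate}
\end{proposition}

\begin{proposition}
\label{local}
If $\lambda>\lambda_*$, then w.h.p. every independent set of size at least $M$ in $G_p$ has at most $(s+1)/(\lambda R-r)$ members outside some star.
\end{proposition}

The lower bounds come from two lemmas.

\begin{lemma}
\label{cores}
For fixed $0<\mu<2/(\lambda L)$, w.h.p. $\alpha(G_p)\ge(\mu-o(1))M$.
\end{lemma}

\begin{lemma}
\label{poisson}
For $p=p_\xi$, the number of isolated pairs converges in distribution to a Poisson variable with mean $e^{-\xi}$.
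\end{lemma}

We couple all the graphs $G_p$ by giving the edges independent uniform labels from $[0,1]$. An independent set of $G_p$ is then independent in $G_{p'}$ for all $p'<p$.

Let us prove Theorem \ref{main}. If $\lambda>\max\{(r+s+1)/R,\,2/L\}$, then $\lambda>\lambda_*$ and $(s+1)/(\lambda R-r)<1$. So Proposition \ref{local} gives the first assertion. If $\lambda<(r+s+1)/R$, then $p<p_\xi$ for every fixed $\xi$. Letting $\xi\to-\infty$ in Lemma \ref{poisson}, we see that w.h.p. there is an isolated pair $(T,A)$. Then $\cS_T\cup\{A\}$ is independent. If $\lambda<2/L$, we apply Lemma \ref{cores} with some $\mu>1$. This gives the second assertion.

Under the hypothesis of Theorem \ref{window} we can choose $\lambda$ with $\lambda_*<\lambda<(r+s+1)/R$ and $(s+1)/(\lambda R-r)<2$. For the corresponding $p$, w.h.p. there is an isolated pair, and every independent set of size at least $M$ has at most one member outside some star. The latter property persists as edges are added. Hence w.h.p., at all times, the independence number exceeds $M$ if and only if there is an isolated pair. Together with Lemma \ref{poisson}, this proves Theorem \ref{window}.

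Finally, in Theorem \ref{value} we have $\lambda_*=2/L$. For $\lambda\le\lambda_*$ the theorem follows from Proposition \ref{global}(b) and Lemma \ref{cores}. For larger $\lambda$ it follows by monotonicity, since always $\alpha(G_p)\ge M$.

\subsection{Preliminaries for Propositions \ref{global} and \ref{local}}

\paragraph{Closure systems.}
A \textit{closure system} on a finite set $V$ is a family of subsets, called \textit{closed}, that contains $V$ and is closed under intersection. The smallest closed set containing $X$ is denoted by $\cl(X)$. A set $X$ is \textit{generating} if $\cl(X)=V$, and the \textit{rank} is the minimum size of a generating set. We call the system \textit{$s$-rigid} if the closure of a non-closed $s$-set never contains a closed $s$-set.

Frankl and F\"uredi \cite{FF} showed that a closure system of rank greater than $k$ on $r$ points has a closed $s$-set. Our key lemma says that a rigid system has many.

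\begin{lemma}
\label{count}
Suppose that an $s$-rigid closure system on $r$ points has rank $k+c$, where $c\ge1$, and has $\ell$ closed $s$-sets. Then $\ell\ge L$ and $c\le\lambda_*(\ell-L/2)$.
\end{lemma}

\paragraph{Schemes and weights.}
A \textit{scheme} is a family of \textit{marked} $s$-subsets of $[n]$, together with a list $Z(S)\subset[n]$ for every marked $S$. A set is \textit{derived} from $X$ if it can be obtained from $X$ by repeatedly adding an element of $Z(S)$, where $S$ is a marked subset of the current set. If all lists have at most $K$ elements, then only $O_K(1)$ sets of size at most $r$ are derived from a given $X$. A \textit{$(K,m)$-scheme} is a scheme with at most $Km/D$ marked sets and lists of size at most $K$.

If a vertex $A$ contains a marked set, its \textit{weight} $w(A)$ is the least integer $c\ge0$ such that $A$ is derived from a set of size at most $k+c$ containing a marked set. In this case $w(A)\le s+1$. Otherwise we put $w(A)=r$. In a $(K,m)$-scheme, the number of vertices of weight $c\le s+1$ is $O_K((m/D)n^{k+c-s})=O_K(mn^c)$. Thus for $m\ge1$
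\begin{equation}
\label{kraft}
\sum_{A\in[n]^{(r)}}n^{-w(A)}=O_K(m).
\end{equation}

The next lemma attaches rigid systems to almost all members of a sparse family $\cE$. We write $d(X)$ for the number of members of $\cE$ containing $X$.

\begin{lemma}
\label{clean}
For all $C_0,\delta>0$ there is $K$ with the following property. Let $\Delta>0$, and let $\cE$ be a family of $m$ vertices with $e(\cE)\le C_0m\Delta$. Then there are a scheme with at most $Km/\Delta$ marked sets and lists of size at most $K$, a subfamily $\cE^*$ with $|\cE^*|\ge(1-\delta)m$, and an $s$-rigid closure system on each $A\in\cE^*$, such that:
\begin{enumerate}[(a)]
\item if an $s$-set $S$ is closed in $A$, then $d(S)\le K\Delta$ and $d(S\cup\{x\})\le\delta\Delta$ for all $x\in A\setminus S$;
\item if $X$ generates $A$, then $A$ is derived from $X$; if also $X\ne A$, then $X$ contains a marked set.
\end{enumerate}
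\end{lemma}

We record some consequences. For $A\in\cE^*$ put $c(A)=\max\{\operatorname{rank}A-k,\,0\}$. By (b),
\begin{equation}
\label{weight}
w(A)\le c(A)\quad\text{whenever $A$ contains a marked set.}
\end{equation}
This remains true if further sets are marked and given empty lists. Also, a member of rank at most $k$ is derived from one of its $k$-subsets.

Now let $\cG\subset\cE^*$ consist of members of rank greater than $k$. Let $b(S)\Delta$ be the number of $A\in\cG$ in which the $s$-set $S$ is a closed subset. Summing Lemma \ref{count} over $\cG$ gives
\begin{equation}
\label{budget}
\Delta\sum_S b(S)\ge L|\cG|,\qquad \sum_{A\in\cG}c(A)\le\lambda_*\Big(\Delta\sum_Sb(S)-\frac{L|\cG|}{2}\Big).
\end{equation}
If $S$ is closed in $A$, then by (a) all but at most $r\delta\Delta$ members of $\cE$ containing $S$ meet $A$ exactly in $S$. Hence, if $\cI\subset\cE\setminus\cG$ has at least $a(S)\Delta\ge0$ members containing each $S$, then
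\begin{equation}
\label{edges}
e(\cG\cup\cI)\ge\Delta^2\sum_S\Big(a(S)b(S)+\frac{b(S)^2}{2}\Big)-rR\delta m\Delta.
\end{equation}

\paragraph{The union bound.}
The following lemma is all that the propositions need from the random graph.

\begin{lemma}
\label{union}
Fix $K$ and put $\theta=2\ln\ln n/\ln n$. W.h.p. the following holds for all $m\ge1$, all $(K,m)$-schemes, and all families $\cG$ of at most $m$ vertices.
\begin{enumerate}[(a)]
\item If $\cG$ is independent in $G_p$, then $\lambda e(\cG)/D\le\sum_{A\in\cG}w(A)+\theta m$.
\item Let $\cG\cap\cS_T=\emptyset$, $\cD\subset\cS_T$, $|\cD|\le m$, and let $\cF=\cG\cup(\cS_T\setminus\cD)$ be independent in $G_p$. Then $\lambda e(\cF)/D\le 4rm$.
\item If, in addition to the assumptions of (b), all members of $\cG$ are disjoint from $T$, then $\lambda e(\cF)/D\le\sum_{A\in\cG}w(A)+s+1+\theta m$.
\end{enumerate}
\end{lemma}

\paragraph{Families with few edges.}
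A subset of $A\in\cI$ is its \textit{own} subset if no other member of $\cI$ contains it.

\begin{lemma}
\label{sparse}
\begin{enumerate}[(a)]
\item If $|\cF|=O(M)$ and $e(\cF)=o(MD)$, then by deleting $o(M)$ members of $\cF$ one can obtain an independent set of $G$ in which every member has an own $k$-subset.
\item If $\cI$ is independent in $G$ and $|\cI|\ge(1-\gamma)M$, where $\gamma>0$, then some star contains at least $(1-2k\gamma-o(1))M$ members of $\cI$.
\end{enumerate}
\end{lemma}

We also use a standard consequence of the Kruskal--Katona theorem in the form of Lov\'asz \cite[Problem 13.31]{Lov}.

\medskip
\noindent\textbf{(KK)} \textit{Let $1\le i\le j$ and let $\cX\subset[n]^{(i)}$ have size $\sigma\binom ni$. Then at most $\sigma^{j/i}\binom nj$ sets of size $j$ have all their $i$-subsets in $\cX$.}

\subsection{Proof of Proposition \ref{global}}

Put $\kappa=\lambda/\lambda_*$ and fix a small $\delta>0$. Constants in $O(\cdot)$ do not depend on $\delta$. Let $\cE$ be an independent set of $G_p$ of size $m$, where $m=M$ in case (a) and $m=\lceil(1+\varepsilon)M/\kappa\rceil$ in case (b).

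Lemma \ref{union}(a) for the empty scheme gives $e(\cE)\le(r+1)mD/\lambda$. Apply Lemma \ref{clean} with $\Delta=D$ and then mark all the remaining $s$-sets. Since $\binom ns=O(m/D)$, the result is a $(K,m)$-scheme with $K$ depending only on $\delta$ and the fixed parameters. We assume the conclusion of Lemma \ref{union} for this $K$.

Let $\cG$ be the family of members of $\cE^*$ of rank greater than $k$. By \eqref{weight}, the members of $\cE^*\setminus\cG$ have weight zero, so they span $o(MD)$ edges. Lemma \ref{sparse}(a) gives a subfamily $\cI\subset\cE^*\setminus\cG$, independent in $G$, such that $|\cI|+|\cG|\ge m-O(\delta M)$ and every member of $\cI$ has an own $k$-subset. Choose one own $k$-subset for each member, and let $a(S)D$ be the number of chosen sets containing $S$. The chosen sets are distinct, so
$$0\le a(S)\le1,\qquad D\sum_Sa(S)=L|\cI|.$$

Apply Lemma \ref{union}(a) to $\cG\cup\cI$. By \eqref{weight}, \eqref{budget} and \eqref{edges}, with $a=a(S)$ and $b=b(S)$,
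$$\lambda D\sum_S\Big(ab+\frac{b^2}2\Big)\le\lambda_*\Big(D\sum_Sb-\frac{L|\cG|}2\Big)+O(\delta M).$$
Dividing by $\lambda_*$ and adding $L|\cI|/2=D\sum_S a/2$, we obtain
\begin{equation}
\label{lagr}
\frac{Lm}2\le D\sum_S\varphi(a,b)+O(\delta M),\qquad\text{where }\varphi(a,b)=\frac a2+b-\kappa\Big(ab+\frac{b^2}2\Big).
\end{equation}
The function $\varphi$ is linear in $a$, so to bound it we only need to consider $a=0$ and $a=1$.

If $\kappa\le1$, then $\varphi(0,b)\le\frac1{2\kappa}$ and $\varphi(1,b)\le\frac12+\frac{(1-\kappa)^2}{2\kappa}\le\frac1{2\kappa}$. Thus \eqref{lagr} gives $m\le M/\kappa+O(\delta M)$. This is false for small $\delta$, which proves (b).

If $\kappa>1$, then $\varphi(a,b)\le\frac12-\frac{\kappa-1}2b^2$. Thus \eqref{lagr} gives $D\sum_Sb^2=O(\delta M)$. By \eqref{budget} and the Cauchy--Schwarz inequality,
$$L|\cG|\le D\sum_Sb\le\Big(D\binom ns\cdot D\sum_Sb^2\Big)^{1/2}=O(\sqrt\delta M).$$
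So $|\cI|\ge(1-O(\sqrt\delta))M$, and (a) follows from Lemma \ref{sparse}(b) if $\delta$ is small.

\subsection{Proof of Proposition \ref{local}}

Now $\kappa=\lambda/\lambda_*>1$ and $\lambda R>r$. We fix a small $\delta>0$, and then $\varepsilon>0$ that is small in terms of $\delta$. We assume the conclusions of Proposition \ref{global}(a) and of Lemma \ref{union} for a sufficiently large $K=K(\delta)$. Constants in $O_\delta(\cdot)$ may depend on $\delta$, and no constants depend on $\varepsilon$.

Let $\cF$ be independent in $G_p$ with $|\cF|\ge M$. There is a star $\cS_T$ such that $\cD=\cS_T\setminus\cF$ has size at most $\varepsilon M$. Clearly $|\cF\setminus\cS_T|\ge|\cD|$. Let $m_1$ be the least integer greater than $(s+1)/(\lambda R-r)$, and suppose for a contradiction that $|\cF\setminus\cS_T|\ge m_1$. Choose $\cE\subset\cF\setminus\cS_T$ of size $m=\max\{|\cD|,m_1\}$, and put $\beta=m/M\le\varepsilon$. By Lemma \ref{union}(b),
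\begin{equation}
\label{crude}
e(\cE\cup(\cS_T\setminus\cD))=O(mD).
\end{equation}
If $A\in\cE$, $|A\cap T|=j$, and $X$ is an $(s-j)$-subset of $A\setminus T$, then
\begin{equation}
\label{degree}
|\{P\in\cS_T:P\cap A=(A\cap T)\cup X\}|=(1-o(1))\binom n{k-s+j}.
\end{equation}
All these $P$ are adjacent to $A$ in $G$. For $j\ge1$ their number is $\Omega(nD)$.

Suppose first that $m\le\sqrt n$. By \eqref{crude} and \eqref{degree}, no member of $\cE$ meets $T$, and each member has $(1-o(1))RD$ neighbours in $\cS_T\setminus\cD$. Lemma \ref{union}(c) for the empty scheme gives $(\lambda R-r-o(1))m\le s+1$. This contradicts $m\ge m_1$.

From now on $m>\sqrt n$, so the error term $s+1+\theta m$ in Lemma \ref{union}(c) is $o(m)$. For an $s$-set $S$ disjoint from $T$, let $z(S)D$ be the number of members of $\cD$ containing $S$. Then
\begin{equation}
\label{z}
0\le z(S)\le1,\qquad D\sum_Sz(S)\le Lm.
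\end{equation}
By \eqref{degree}, if $A\cap T=\emptyset$ and $S\subset A$, then at least $(1-z(S)-o(1))D$ members of $\cS_T\setminus\cD$ meet $A$ exactly in $S$.

By \eqref{crude}, we can apply Lemma \ref{clean} to $\cE$ with $\Delta=D$. In addition, we mark all $S$ with $z(S)\ge\delta$. There are at most $Lm/(\delta D)$ of them, so we still have a $(K,m)$-scheme. Split $\cE^*$ into four parts. The part $\cG_1$ consists of the members that meet $T$. Of the others, $\cG_2$ consists of those containing no marked set. The remaining members form $\cG_3$ if their rank is at most $k$, and $\cG_4$ otherwise.

\paragraph{The part $\cG_1$ is small.}
By \eqref{crude}, all but $o(m)$ members of $\cG_1$ have at most $\sqrt nD$ neighbours in $\cS_T\setminus\cD$. Call these members typical. Let $A$ be typical and $|A\cap T|=j\ge1$. By \eqref{degree}, every $(s-j)$-subset of $A\setminus T$ lies in at least $\frac12\binom n{k-s+j}$ members of $\cD$. Since $|\cD|\le\varepsilon M$, this excludes $j=s$. For $1\le j<s$, let $\cX_j$ be the family of all $(s-j)$-sets disjoint from $T$ with this property. Double counting gives $|\cX_j|=O(\beta n^{s-j})$.

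Let $i\in\{s,k\}$ and let $Q$ be an $i$-subset of $A$. Then $|Q\setminus T|\ge s-j$, and all $(s-j)$-subsets of $Q\setminus T$ belong to $\cX_j$. We apply (KK), separately for $Q\cap T=\emptyset$ and $Q\cap T\neq\emptyset$. Since $i/(s-j)\ge1+1/s$, the total number of $i$-subsets of typical members is
$$O(\beta^{1+1/s}n^i+\beta n^{i-1}).$$
A member of rank at most $k$ is derived from one of its $k$-subsets. A member of larger rank contains a closed $s$-set, and by Lemma \ref{clean}(a) this set lies in at most $KD$ members. Both $\beta n^k$ and $\beta n^sD$ are $O(m)$, so $|\cG_1|\le O_\delta(\beta^{1/s}m)+o(m)$.

\paragraph{The part $\cG_2$ is small.}
Each of its members has at least $(1-2\delta)RD$ neighbours in $\cS_T\setminus\cD$. Lemma \ref{union}(c) gives $(\lambda R(1-2\delta)-r)|\cG_2|\le o(m)$. Hence $|\cG_2|=o(m)$ if $\delta$ is small.

\paragraph{The part $\cG_3$ is small.}
Its members have weight zero, so by Lemma \ref{union}(c) they send $o(mD)$ edges to $\cS_T\setminus\cD$. Thus in all but $o(m)$ of them every $s$-subset $S$ satisfies $z(S)\ge1/2$. By \eqref{z} there are $O(\beta n^s)$ such sets $S$. By (KK), these members have $O(\beta^{k/s}n^k)$ subsets of size $k$ in total. Each member is derived from one of its $k$-subsets, so $|\cG_3|\le O_\delta(\beta^{1/s}m)+o(m)$.

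\paragraph{The part $\cG_4$.}
For small $\varepsilon$ we now know that $|\cG_4|\ge(1-2\delta)m$. Define $b(S)$ for $\cG=\cG_4$; it vanishes if $S$ meets $T$. We count the edges inside $\cG_4$ by \eqref{edges}, and we count the edges to $\cS_T\setminus\cD$ through the closed sets. Lemma \ref{union}(c), \eqref{weight} and \eqref{budget} give
$$\lambda D\sum_S\Big(b(1-z)+\frac{b^2}2\Big)\le\lambda_*\Big(D\sum_Sb-\frac{L|\cG_4|}2\Big)+O(\delta m),$$
where $S$ runs over the $s$-sets disjoint from $T$. Since $\kappa>1$ and $0\le z\le1$,
$$b-\kappa b(1-z)-\frac{\kappa b^2}2\le bz-\frac{\kappa b^2}2\le\frac{z^2}{2\kappa}\le\frac z{2\kappa}.$$
Together with \eqref{z}, this yields $|\cG_4|\le m/\kappa+O(\delta m)$. For small $\delta$ we have a contradiction, and Proposition \ref{local} is proved.

\subsection{Proof of Theorem \ref{supersat}}

Put $m=|\cF|$ and $\Delta=m/\binom ns$. We may assume that $e(\cF)\le L^2m\Delta$, so Lemma \ref{clean} applies to $\cE=\cF$ with any fixed $\delta>0$. The members of rank at most $k$ are derived from $k$-sets, so there are $O_\delta(n^k)=o(m)$ of them. Let $\cG$ consist of the other members of $\cE^*$. By \eqref{edges}, the Cauchy--Schwarz inequality and \eqref{budget},
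$$e(\cF)\ge\frac{(L|\cG|)^2}{2\binom ns}-rR\delta m\Delta\ge(1-O(\delta))\frac{L^2m^2}{2\binom ns}.$$
As $\delta$ is arbitrary, the theorem follows.

\section{Proofs of lemmas}

\subsection{Proof of Lemma \ref{cores}}

We combine a weak second moment bound with concentration, following the method of Frieze \cite{Fri}.

Put $t=\lceil\mu\rceil$ and $q=\lfloor n/\ln n\rfloor$. Choose pairwise disjoint $(s+1)$-sets $T_{ij}$ for $i\in[t]$, $j\in[q]$. Let $U$ be the set of remaining elements, so $|U|=(1-o(1))n$. For a set $\cV$ of pairs $(i,B)$ with $i\in[t]$ and $B\in U^{(k)}$, let $H$ be the graph on $\cV$ in which $(i,B)$ and $(i',B')$ are adjacent if $|B\cap B'|=s$. Include each pair in $\cV$ independently with probability $\mu/t$. Since $D\ge n$, Chernoff's inequality shows that there is a choice for which $N=|\cV|=(1+o(1))\mu M$ and the maximum degree $d$ of $H$ is at most $(1+o(1))\mu LD$. Fix such a choice.

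To $(i,B)\in\cV$ assign the group of $q$ vertices $T_{ij}\cup B$, $j\in[q]$. The groups are disjoint, and edges of $G$ between them occur only along edges of $H$. Let $G'$ be the random graph in which \textit{every} pair of vertices from two adjacent groups is joined independently with probability $p$. We may assume that $G'$ contains the subgraph of $G_p$ induced by the groups. Let $X$ be the maximum size of an independent set of $G'$ with at most one vertex in each group, so that $\alpha(G_p)\ge X$. Let $Y$ be the number of independent sets of $G'$ with exactly one vertex in each group.

Each transversal of the groups spans $e(H)$ potential edges. Two transversals that agree exactly on $I\subset\cV$ share at most $d|I|/2$ of them. Therefore
$$\frac{\mathbb EY^2}{(\mathbb EY)^2}\le\sum_{I\subset\cV}q^{-|I|}(1-p)^{-d|I|/2}=\Big(1+q^{-1}(1-p)^{-d/2}\Big)^N.$$
We have $(1-p)^{-d/2}\le n^{\lambda\mu L/2+o(1)}$ and $\lambda\mu L/2<1$. So $\mathbb P[X=N]\ge\exp(-Nn^{-\gamma})$ for some fixed $\gamma\in(0,1)$.

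Changing the edges at one group changes $X$ by at most one. Exposing the groups one at a time, we get $\mathbb P[|X-\mathbb EX|\ge u]\le2e^{-u^2/(2N)}$ from Azuma's inequality. For $u=Nn^{-\gamma/4}$ this bound tends to zero and is smaller than $\exp(-Nn^{-\gamma})$. Hence $\mathbb EX\ge N-u$, and w.h.p. $X\ge N-2u=(\mu-o(1))M$.

\subsection{Proof of Lemma \ref{poisson}}

The first two moments were computed in \cite{KR}, and the higher ones behave in the same way. A pair $(T,A)$ with $A\cap T\ne\emptyset$ has $\Omega(nD)$ potential edges, so w.h.p. no such pair is isolated. There are $(1-o(1))\binom n{s+1}\binom nr$ disjoint pairs, and each has $(1+O(1/n))RD$ potential edges. Since $pD/n\to0$ and $p^2D\to0$, the expected number of isolated disjoint pairs tends to $e^{-\xi}$.

Two different disjoint pairs $(T,A)$ and $(T',A')$ share at most one potential edge if $A\ne A'$. If $A=A'$, they share $O(D/n)$ potential edges, because the other endpoint must contain $T\cup T'$ and $s$ elements of $A$. So, for fixed $j$, the probability that $j$ given pairs are all isolated is $1+o(1)$ times the product of their probabilities, uniformly in the pairs. The $j$th factorial moment therefore tends to $e^{-j\xi}$, which proves the lemma.

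\subsection{Proof of Lemma \ref{count}}

As in \cite{FF}, the starting point is a theorem of Frankl and Katona \cite{FK}: \textit{if $Q_1,\ldots,Q_m$ are subsets of a set $X$, not necessarily distinct, and $m>|X|$, then $|\bigcap_{i\in U}Q_i|=|U|-1$ for some non-empty $U\subset[m]$.} We use it in the following form.

\begin{lemma}
\label{fk}
Let $P\subset W$, and for each $x\in P$ let $W_x\subset W$ satisfy $W_x\cap P=P\setminus\{x\}$. Suppose that exactly $h$ elements of $W\setminus P$ are missing from at least one $W_x$. If $h<|W|-s\le|P|$, then $|\bigcap_{x\in U}W_x|=s$ for some non-empty $U\subset P$.
\end{lemma}

\begin{proof}
Put $j=|W|-s$. Let $X$ consist of these $h$ elements and $j-1-h$ new elements, and put $Q_x=X\setminus(W\setminus W_x)$. Since $|P|>|X|$, there is a non-empty $U$ with $|\bigcap_{x\in U}Q_x|=|U|-1$. Then $\bigcap_{x\in U}W_x$ misses $j-|U|$ elements of $W\setminus P$ and $|U|$ elements of $P$.
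\end{proof}

In the next two lemmas $s$ may be any non-negative integer.

\begin{lemma}
\label{basis}
Let $B$ be an inclusion-minimal generating set of an $s$-rigid system on $V$. If $b=|B|\ge s+1$ and $|V\setminus B|\le s$, then $B$ has at least $\binom{b-1}s$ closed $s$-subsets.
\end{lemma}

\begin{proof}
By minimality, $\cl(Y)\cap B=Y$ for all $Y\subset B$. Call $y\in V\setminus B$ \textit{active} if $y\in\cl(S)$ for some $s$-set $S\subset B$.

We claim that every active $y$ lies outside $\cl(B\setminus\{x\})$ for some $x\in B$. Suppose not, and take an $s$-set $S\subset B$ with $y\in\cl(S)$. Apply Lemma \ref{fk} with $W=\cl(S)$, $P=S$ and $W_x=W\cap\cl(B\setminus\{x\})$. The element $y$ lies in all the $W_x$, so $h<|W|-s$. Also $|W|-s\le|V\setminus B|\le s$. We obtain a closed $s$-set inside the closure of the non-closed set $S$, contrary to rigidity. So for each active $y$ we can fix $x(y)\in B$ with $y\notin\cl(B\setminus\{x(y)\})$. Every subset of $B$ whose closure contains $y$ must contain $x(y)$.

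Now let $Y\subset B$ have $s+1$ elements, and put
$$P=\{x\in Y:Y\setminus\{x\}\text{ is not closed}\},\qquad E=\bigcup_{x\in Y}\cl(Y\setminus\{x\})\setminus Y.$$
We claim that $|P|\le|E|$. Otherwise Lemma \ref{fk} applies with $W=Y\cup E$ and $W_x=\cl(Y\setminus\{x\})$, because $h\le|E|$ and $|W|-s=|E|+1\le|P|$. It gives a closed $s$-set inside $\cl(Y\setminus\{x\})$ for some $x\in P$, again contrary to rigidity.

Thus the number of non-closed $s$-subsets of $Y$ is at most the number of active $y$ with $x(y)\in Y$. Sum this inequality over all $Y$. Each $s$-subset of $B$ lies in $b-s$ sets $Y$, each $x(y)$ lies in $\binom{b-1}s$ of them, and there are at most $s$ active elements. So $B$ has at most $\frac s{b-s}\binom{b-1}s=\binom bs-\binom{b-1}s$ non-closed $s$-subsets.
\end{proof}

\begin{lemma}
\label{pascal}
Let $k\ge s$ and $c\ge1$. Consider an $s$-rigid system of rank at least $k+c$ on a set $V$ of size $k+s+1$. Every generating set $W$ of size $k+1+u$ has at least $\sum_{i=0}^{c-1}\binom ui\binom k{s-i}$ closed $s$-subsets.
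\end{lemma}

\begin{proof}
We use induction on $u\ge0$, for all $s$ and $c$ simultaneously. If $W$ is inclusion-minimal, which is always so for $u=0$, then Lemma \ref{basis} gives $\binom{k+u}s$ closed subsets. This is enough by Vandermonde's identity.

Otherwise $W\setminus\{y\}$ is generating for some $y\in W$. By induction it has at least $\sum_{i\le c-1}\binom{u-1}i\binom k{s-i}$ closed $s$-subsets, which suffices if $c=1$. If $c\ge2$, then $s\ge1$. Declare $X\subset V\setminus\{y\}$ closed when $X\cup\{y\}$ is closed in $V$. This gives an $(s-1)$-rigid system on $k+s$ points, of rank at least $k+c-1$, generated by $W\setminus\{y\}$. By induction, at least $\sum_{i\le c-2}\binom{u-1}i\binom k{s-1-i}$ closed $s$-subsets of $W$ contain $y$. Adding the two bounds completes the proof.
\end{proof}

We return to Lemma \ref{count}. Put $a_i=\binom si\binom k{s-i}/L$ for $0\le i\le s$. Lemma \ref{pascal} with $W=V$ gives
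$$\ell/L\ge a_0+\ldots+a_{c-1}.$$
Since $a_0=1$, we have $\ell\ge L$. Moreover, $a_i/a_{i-1}=t_i/i$, where $t_i=(s-i+1)^2/(k-s+i)$ decreases in $i$. In particular, the sequence $a_i$ is unimodal. We distinguish three cases.

\begin{enumerate}
\item $c=s+1$. The rank equals $r$, so all sets are closed and $\ell=R$. Then $\frac rR(\ell-L/2)\ge r/2\ge c$.

\item $c\le s$ and $a_{c-1}\ge1/2$. By unimodality $a_1,\ldots,a_{c-1}\ge1/2$. So $\ell/L\ge(c+1)/2$, that is, $\frac2L(\ell-L/2)\ge c$.

\item $c\le s$ and $a_{c-1}<1/2$. Then $c\ge2$, and by the AM--GM inequality
$$t_c^{c-1}\le(c-1)!\,a_{c-1}<(c-1)!\le(c/2)^{c-1}.$$
So $a_i/a_{i-1}<1/2$ for all $i\ge c$, and $\sum_{i\ge c}a_i<1/2$. Put
$$Q=\sum_{i=0}^sa_i=\frac1L\binom{k+s}s=\frac{(k+1)R}{rL}.$$
We have $Q\ge1+a_1=1+\frac{s^2}{k-s+1}\ge\frac{k+1}{k+1-s}$. Therefore
$$\frac\ell L-\frac12>Q-1\ge\frac{sQ}{k+1}=\frac{sR}{rL},$$
and so $\frac rR(\ell-L/2)>s\ge c$.
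\end{enumerate}
In all cases $c\le\lambda_*(\ell-L/2)$.

\subsection{Proof of Lemma \ref{clean}}

Put $C=\max\{1,8C_0/\delta\}$, $N=(r-s)R$ and $\eta_0=\min\{1/(2r),\delta/C\}$. The constants $\eta_0>\eta_1>\ldots>\eta_{N+1}>0$ will be chosen successively. For an $s$-set $S$ put
$$Z_i(S)=\{x\notin S:d(S\cup\{x\})\ge\eta_i\max\{d(S),\Delta\}\}.$$
Then $|Z_i(S)|\le r/\eta_i$, and at most $Rm/(\eta_i\Delta)$ sets $S$ have $Z_i(S)\ne\emptyset$. Our scheme marks the sets with $Z_{N+1}(S)\ne\emptyset$ and uses the lists $Z_{N+1}(S)$.

A member $A$ has $N$ pairs $(S,x)$ with $S\in A^{(s)}$ and $x\in A\setminus S$, and the sets $Z_i(S)$ grow with $i$. Hence there is $i=i(A)\le N$ such that
$$A\cap Z_i(S)=A\cap Z_{i+1}(S)\quad\text{for all }S\in A^{(s)}.$$
Call $X\subset A$ closed if $A\cap Z_i(S)\subset X$ for every $s$-subset $S$ of $X$. This is a closure system, and it satisfies (b). If an $s$-set $S$ is closed in $A$, then
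\begin{equation}
\label{closed}
d(S\cup\{x\})<\eta_{i(A)+1}\max\{d(S),\Delta\}\quad\text{for all }x\in A\setminus S.
\end{equation}

First discard the members having a closed $s$-set $S$ with $d(S)>C\Delta$. By \eqref{closed}, each of them has at least $(1-r\eta_0)d(S)\ge C\Delta/2$ neighbours in $\cE$. So at most $4C_0m/C\le\delta m/2$ members are discarded. The remaining members satisfy (a) if $K\ge C$.

Next discard the remaining members whose system is not $s$-rigid. Such a member $A$, with $i(A)=i$, has a non-closed $s$-set $S$ and a closed $s$-set $S'\subset\cl(S)$. Here $Z_i(S)\ne\emptyset$, and $\cl(S)$ is derived from $S$ using the lists $Z_i$. So over all such $A$ there are at most $K_im/\Delta$ possible pairs $(S,S')$, where $K_i$ depends only on $r$ and $\eta_i$. Given a pair that occurs, take $x\in S\setminus S'$. All members producing this pair contain $S'\cup\{x\}$. By \eqref{closed} applied to $S'$, there are at most $\eta_{i+1}C\Delta$ of them. We choose $\eta_{i+1}$ so small that $K_i\eta_{i+1}C\le\delta/(2N+2)$. Then this step also discards at most $\delta m/2$ members. The members that are left form $\cE^*$.

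\subsection{Proof of Lemma \ref{union}}

A family $\cF$ is independent in $G_p$ with probability at most $n^{-\lambda e(\cF)/D}$. For given $m$ there are at most $n^{3rm}$ triples $(T,\cG,\cD)$, so (b) fails with probability at most $\sum_{m\ge1}n^{-rm}=o(1)$.

The number of $(K,m)$-schemes is $\exp(O_K(m\ln n/D))=e^{O_K(m)}$. For each scheme, \eqref{kraft} gives
$$\sum_{\cG}\prod_{A\in\cG}n^{-w(A)}\le\prod_{A\in[n]^{(r)}}\big(1+n^{-w(A)}\big)=e^{O_K(m)}.$$
Since $n^{-\theta m}=(\ln n)^{-2m}$, assertion (a) fails with probability at most $\sum_{m\ge1}e^{O_K(m)}(\ln n)^{-2m}=o(1)$.

In (c), every admissible $\cD$ contains all the $G_p$-neighbours of $\cG$ in $\cS_T$, and shrinking $\cD$ can only increase $e(\cF)$. So we may assume that $\cD$ is exactly the set of these neighbours. For $P\in\cS_T$ let $g(P)$ be the number of $G$-neighbours of $P$ in $\cG$. The probability that $\cF$ is independent and every $P\in\cD$ has a $G_p$-neighbour in $\cG$ is at most
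$$n^{-\lambda e(\cF)/D}\prod_{P\in\cD}pg(P).$$
The members of $\cG$ are disjoint from $T$, so $\sum_Pg(P)\le RDm$. Hence
$$\sum_{|\cD|\le m}\prod_{P\in\cD}pg(P)\le(\ln n)^m\prod_{P\in\cS_T}\Big(1+\frac{pg(P)}{\ln n}\Big)\le(\ln n)^me^{\lambda Rm}.$$
We now sum over $\cG$ and the schemes as before. The factor $n^{-(s+1)}$ pays for the choice of $T$. So (c) fails with probability at most $\sum_{m\ge1}e^{O_K(m)}(\ln n)^{-m}=o(1)$.

\subsection{Proof of Lemma \ref{sparse}}

\paragraph{Removing the edges.}
Let $\cF$ be as in (a). We first make $\cF$ independent by deleting $o(M)$ members. The decomposition used here is a simple case of the spread approximation of Kupavskii and Zakharov \cite{KZ}.

Fix $\eta>0$. For an $s$-set $S$, let $d(S)$ be its degree in $\cF$, and put $d^*(S)=\max\{d(S),D\}$. We split the members containing $S$ into classes. As long as the family $\cG$ of those not yet assigned has size at least $\eta d^*(S)$, choose an inclusion-maximal $Z\supset S$ contained in at least $(2r)^{-|Z\setminus S|}|\cG|$ members of $\cG$. These members form a class with \textit{core} $Z$. A class has size at least $\eta'd^*(S)$, where $\eta'=\eta(2r)^{-r}$. By maximality, each element outside $Z$ lies in less than a $1/(2r)$ fraction of the class. Delete the members that remain unassigned for some $S$. There are at most $\eta\sum_Sd^*(S)=O(\eta M)$ of them.

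Call $S$ \textit{bad} if two of its classes, possibly equal, have cores with $Z\cap Z'=S$. In that case at least half of the members $A$ of the first class avoid $Z'\setminus S$. For each such $A$, at least half of the members of the second class avoid $A\setminus S$. So at least $\eta'^2Dd(S)/8$ edges of $\cF$ have intersection exactly $S$. It follows that $\sum_{S\text{ bad}}d(S)\le8e(\cF)/(\eta'^2D)=o(M)$. Delete all members containing a bad set. The remaining family is independent, since $A\cap A'=S$ would force the cores of the classes of $A$ and $A'$ to meet exactly in $S$. As $\eta$ is arbitrary, $o(M)$ deletions suffice.

\paragraph{The structure of an independent set.}
The rest of the proof follows the Delta-system argument of \cite{FF}, arranged so as to cover $r=2s+2$. Let $\cI$ be independent in $G$. A set $X$ is a \textit{kernel} if it is the intersection of every two of some $r+1$ members of $\cI$. Given a set $Q$ of size at most $r$, one of these members meets $Q$ exactly in $X\cap Q$. Therefore
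\begin{equation}
\label{kernel}
|X\cap A'|\ne s\quad\text{for every kernel $X$ and every }A'\in\cI.
\end{equation}
A member is of \textit{type 1} if it can be written as $T\cup B$, where $|T|=s+1$, $B$ is an own $k$-subset, and $T\cup Y$ is a kernel for every $Y\subsetneq B$. It is of \textit{type 2} if it has at least two own $k$-subsets. We claim that the family $\cI_0$ of members of neither type has size $O(n^{k-1})$. This will complete the proof of (a).

By F\"uredi's theorem \cite{Fur}, there is a subfamily $\cI'\subset\cI_0$ with $|\cI'|\ge c_r|\cI_0|$, where $c_r>0$ depends only on $r$, that has the following property. For each $A\in\cI'$, the sets $A\cap A'$ with $A'\in\cI'$ form a closure system on $A$, and all its closed sets other than $A$ are kernels. A generating set of $A$ lies in no other member of $\cI'$. So if all ranks are less than $k$, then $|\cI'|=O(n^{k-1})$, as claimed.

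Suppose that some $A\in\cI'$ has rank at least $k$, and let $B$ be any inclusion-minimal generating set of $A$. If $|B|\ge k+1$, apply Lemma \ref{fk} with $W=A$, $P=B$ and $W_x=\cl(B\setminus\{x\})$. Here $h\le s<k+1=|W|-s$. We get a kernel of size $s$ inside $A$, contrary to \eqref{kernel}. So $|B|=k$.

If another member $A'\in\cI$ contains $B$, apply Lemma \ref{fk} with $W=A\cap A'$, $P=B$ and $W_x=W\cap\cl(B\setminus\{x\})$. Here $h\le|W|-k<|W|-s\le k$, and again we contradict \eqref{kernel}. Thus every generating $k$-set is an own subset of $A$. Since $A$ is not of type 2, the set $B$ is the only generating $k$-set.

Put $T=A\setminus B$ and fix $y\in T$. For $x\in B$, the closed set $F_x=\cl((B\setminus\{x\})\cup\{y\})$ differs from $A$, and so it does not contain $x$. Suppose that $t=|F_v\cap T|\le s$ for some $v\in B$. Apply Lemma \ref{fk} with $W=F_v$, $P=B\setminus\{v\}$ and $W_x=F_v\cap F_x$. The element $y$ lies in all these sets, so
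$$h\le t-1<k-1+t-s=|W|-s\le k-1.$$
Once more we contradict \eqref{kernel}. Hence $F_x=A\setminus\{x\}$ for all $x\in B$. Taking intersections shows that $A$ is of type 1, which is impossible. The claim is proved.

\paragraph{Finding the star.}
Let $|\cI|\ge(1-\gamma)M$, where we may assume that $\gamma<1/2$. There are only $\binom nk=(1+o(1))M$ sets of size $k$. Counting own subsets, we see that at most $(\gamma+o(1))M$ members are of type 2. So at least $(1-2\gamma-o(1))M$ members are of type 1. Fix a representation $T\cup B$ for each of them, and let $\mathcal B_T$ be the family of sets $B$ that occur with $T$.

We claim that for $T\ne T'$ no $s$-set $Y$ lies both in a member of $\mathcal B_T$ and in a member of $\mathcal B_{T'}$. Otherwise $T'\cup Y$ is a kernel, so some $A'\in\cI$ contains $Y$ and satisfies $A'\cap T=T'\cap T$. Choose $Y'\subset Y$ of size $s-|T\cap T'|$. The kernel $T\cup Y'$ meets $A'$ in exactly $s$ elements, contrary to \eqref{kernel}.

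Put $\pi_T=|\mathcal B_T|/\binom nk$ and $\pi=\max_T\pi_T$. By (KK), the members of $\mathcal B_T$ cover at least $\pi_T^{s/k}\binom ns$ sets of size $s$. Hence
$$1\ge\sum_T\pi_T^{s/k}\ge\pi^{s/k-1}\sum_T\pi_T\ge\pi^{s/k-1}(1-2\gamma-o(1)).$$
So $\pi\ge(1-2\gamma-o(1))^{k/(k-s)}\ge1-2k\gamma-o(1)$, which proves (b).

\end{document}
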